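\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\sk}{\mathsf k}
\newcommand{\sS}{\mathsf S}
\newcommand{\sG}{\mathsf G}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}
\title[The sharp range of the Pohozaev identity]{The sharp range of the Pohozaev identity\\ for the fractional $p\,$-Laplacian}
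\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the Pohozaev identity for the fractional $p\,$-Laplacian holds for all bounded weak solutions and all locally Lipschitz nonlinearities if and only if $s\ge\frac12-\frac1p$. In this range we prove it on $C^{1,1}$ domains and give the boundary coefficient as a single explicit integral. For every smaller $s$ we construct a Lipschitz nonlinearity and a nonnegative radial solution in a ball for which it fails.
\end{abstract}
\maketitle

\section{Introduction and main results}

The identity of Pohozaev \cite{P65} was extended to the $p\,$-Laplacian by Guedda and V\'eron \cite{GV89} and to the fractional Laplacian by Ros-Oton and Serra \cite{RS14}. Djitte, Fall and Weth \cite{DFW} replaced the dilation in the latter result by a Lipschitz vector field. For the fractional $p\,$-Laplacian the identity was conjectured in \cite{ILPS16}. Ortega \cite{Or} recently proved it on $C^2$ domains for $s>\frac12-\frac1p$. His restriction comes from the available Sobolev regularity \cite{DKLN25}. It could be expected to be technical, since solutions of the homogeneous equation are $C^{1,\alpha}$ for all $s$ and $p$ (cf.~\cite{LOS}). We prove that the identity persists at $s=\frac12-\frac1p$ and is false for every smaller $s$.

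Let $N\ge2$, $1<p<\infty$ and $0<s<1$. Let $\Omega\subset\R^N$ be a bounded $C^{1,1}$ domain with outward normal $\nu$, and let $d=\dist(\cdot,\partial\Omega)$. We write
\[
\sigma=sp,\qquad J(t)=|t|^{p-2}t,\qquad \delta v=v(x)-v(y),\qquad K=C_{N,s,p}|x-y|^{-N-\sigma},
\]
and $(-\Delta)^s_pu(x)=\mathrm{P.V.}\int J(\delta u)K\,dy$. The constants are normalized as in \cite{Or}. We only use that integrating $K$ over $N-1$ coordinates gives the one-dimensional kernel. Consider
\begin{equation}\label{P}
(-\Delta)^s_pu=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega^c .
\end{equation}
A bounded weak solution is a function $u\in W^{s,p}_0(\Omega)\cap L^\infty(\Omega)$ such that $\frac12\iint J(\delta u)\,\delta\phi\,K=\int f(u)\phi$ for all $\phi\in W_0^{s,p}(\Omega)$. Let $F(t)=\int_0^tf$. For a Lipschitz vector field $X$ set
\begin{gather*}
L_X=\dv X(x)+\dv X(y)-(N+\sigma)\frac{\delta X\cdot(x-y)}{|x-y|^2},\\
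\cP(X)=\int_\Omega F(u)\dv X\,dx-\frac1{2p}\iint_{\R^{2N}}|\delta u|^pL_XK\,dx\,dy .
\end{gather*}
If $X$ is smooth and has flow $\Phi_h$, a change of variables shows that $\cP(X)$ is the derivative at $h=0$ of $\mathcal E[u\circ\Phi_h]$, where $\mathcal E[v]=\frac1{2p}\iint|\delta v|^pK-\int F(v)$. By dominated convergence, $\cP$ is continuous under mollification of $X$.

\medskip\noindent\textbf{Sketch of the proof.}
For all $s$ and $p$, the part of $\cP(X)$ carried by the boundary is the expected surface integral. The only question is therefore whether $\cP$ vanishes inside $\Omega$. It does if the increments of $u$ are $o(h^{1/2})$ in $L^2$, and we prove this for $s\ge\frac12-\frac1p$.

The counterexample is close to a sum of nested steps. Those of generation $k$ have height $\mu^k$ and width $\lambda^k$, and each carries $M$ steps of the next generation. A Lipschitz nonlinearity allows $\lambda^\sigma\approx\mu^{p-2}$. The boundary exerts a force on the first generation, and every step stays in equilibrium by passing the force it receives to its children. If $M\mu^2$ is large this can go on forever, and the force is lost on a Cantor set. There is room for the children when $M\lambda$ is small. These requirements are compatible exactly when $2\sigma<p-2$.

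\begin{theorem}\label{thm:identity}
Let $s\ge\frac12-\frac1p$, let $f\in C^{0,1}_{\rm loc}(\R)$, and let $u$ be a bounded weak solution of \eqref{P}. Put $\psi=u/d^s\in C(\overline\Omega)$. For every Lipschitz field $X:\R^N\to\R^N$,
\begin{equation}\label{general}
\cP(X)=c_{s,p}\int_{\partial\Omega}|\psi|^pX\cdot\nu\,dS,
\end{equation}
where
\begin{equation}\label{constant}
c_{s,p}=\frac{s(p-1)}p\,C_{1,s,p}\int_0^1\frac{t^{s-1}(1-t^s)^{p-2}}{(1-t)^{sp}}\log\frac1t\,dt .
\end{equation}
In particular,
\begin{equation}\label{pohozaev}
N\int_\Omega F(u)\,dx-\frac{N-sp}p\int_\Omega uf(u)\,dx=c_{s,p}\int_{\partial\Omega}|\psi|^px\cdot\nu\,dS .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $N\ge2$, $p>2$ and $0<s<\frac12-\frac1p$, and let $\Omega$ be the unit ball. There are a globally Lipschitz function $f$ and a nonnegative, radial, bounded weak solution $u$ of \eqref{P} for which the left side of \eqref{pohozaev} is strictly smaller than the right side.
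\end{theorem}

Minimizers satisfy \eqref{general} for all $s$ and $p$ (Remark~\ref{rem:min}), so no other coefficient can repair the identity. The nonlinearity of Theorem~\ref{thm:counter} is not $C^1$. We do not decide what happens below the threshold for general solutions when $f$ is, for instance, a pure power.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:boundary} computes the boundary term, and Section~\ref{sec:interior} completes the proof of Theorem~\ref{thm:identity}. Section~\ref{sec:layers} builds the nested steps and the nonlinearity. Section~\ref{sec:counter} turns them into an exact solution.

\section{The boundary term and its coefficient}\label{sec:boundary}

We use two known results on solutions $u\in W_0^{s,p}(\Omega)$ of $(-\Delta)^s_pu=\mathfrak f\in L^\infty(\Omega)$. First, $u\in C^s(\R^N)$ and $u/d^s\in C(\overline\Omega)$, with norms controlled by $\|\mathfrak f\|_\infty$ (cf.~\cite{IMS20} and \cite[Theorems 1.1 and 2.7]{IM24}). Second, if $s<\beta_0<\min\{1,\sigma/(p-1)\}$ and $B_{4r}(x)\Subset\Omega$, then
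\begin{equation}\label{holder}
r^{\beta_0}[u]_{C^{\beta_0}(B_{r/8}(x))}\le C\|u\|_{L^\infty(B_r(x))}+C\Big(r^\sigma\|\mathfrak f\|_\infty+r^\sigma\int_{B_r(x)^c}|u(y)|^{p-1}K\,dy\Big)^{\frac1{p-1}}
\end{equation}
by \cite[Theorem 1.4]{BLS18} and \cite[Theorem 1.2]{GL24}. Together they give
\begin{equation}\label{weighted}
|\delta u|\le Cd(x)^{s-\beta_0}|x-y|^{\beta_0}\qquad\text{if }|x-y|<d(x)/50 .
\end{equation}
The next proof uses a cutoff near the boundary, as was done for $p=2$ in \cite{DFW21}.

\begin{proposition}\label{prop:boundary}
Let $0<s<1$ and $1<p<\infty$, let $f$ be continuous, and let $u$ be a bounded weak solution of \eqref{P}. Let $X$ be Lipschitz. If $\cP(\phi X)=0$ for every Lipschitz $\phi$ with compact support in $\Omega$, then \eqref{general} holds.
\end{proposition}

\begin{proof}
Let $\rho$ be the signed distance, positive in $\Omega$. Take $\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set $X_\eps=\zeta(\rho/\eps)X$. A flow supported away from $\overline\Omega$ does not change $u$. Hence the hypothesis gives $\cP(X)=\cP(X_\eps)$. The term containing $F$ is $O(\eps^s)$.

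Split $K=K^0+K^1$ by a smooth radial cutoff in $(x-y)/\eps$, with $K^0$ supported in $|x-y|\le\eps$. By symmetry, the double integral in $\cP(X_\eps)$ contributes
\[
-\frac1{2p}\iint|\delta u|^p\big[\dv_x(X_\eps(x)K^0)+\dv_y(X_\eps(y)K^0)\big]-\frac1p\iint\big(|\delta u|^p-|u(y)|^p\big)\dv_x(X_\eps(x)K^1).
\]
The inserted term $|u(y)|^p$ integrates to zero in $x$. Put $x=z-\eps r\nu(z)$ and $y=x+\eps w$, with $z\in\partial\Omega$ and $|r|\le2$. All powers of $\eps$ cancel, and
\[
\eps^{-s}u(x)\to\psi(z)r_+^s,\qquad \eps^{-s}u(y)\to\psi(z)t_+^s,\qquad t=r-w\cdot\nu(z).
\]
By \eqref{weighted} and the $C^s$ bound, the first integrand is at most $C|w|^{-N}\min\{1,|w|/|r|\}^{p(\beta_0-s)}$ on $|w|\le1$. The second is at most $C(1+|w|)^{-N-s}$. Dominated convergence therefore applies. The tangential part of $X(z)$ gives an integrand that is odd in the tangential part of $w$. We obtain $\cP(X)=\mathcal I(r_+^s)\int_{\partial\Omega}|\psi|^pX\cdot\nu$, where
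\[
\mathcal I(v)=\frac1{2p}\iint_{\R^2}|\delta v|^p\big[\partial_r(\zeta(r)\sk^0)+\partial_t(\zeta(t)\sk^0)\big]+\frac1p\iint_{\R^2}\big(|\delta v|^p-|v(t)|^p\big)\partial_r(\zeta(r)\sk^1)
\]
and $\sk^0+\sk^1=C_{1,s,p}|r-t|^{-1-\sigma}$. The same bounds show that $\mathcal I(r_+^\gamma)\to\mathcal I(r_+^s)$ as $\gamma\downarrow s$.

For $r>0$ one has $(-\Delta)^s_pr_+^\gamma=C_{1,s,p}\,\mathcal C(\gamma)r^{\gamma(p-1)-\sigma}$. The substitution $t\mapsto1/t$ on $(1,\infty)$ gives the known formula (cf.~\cite{BBZ})
\[
\mathcal C(\gamma)=\frac1\sigma+\int_0^1\frac{(1-t^\gamma)^{p-1}(1-t^{\sigma-1-\gamma(p-1)})}{(1-t)^{1+\sigma}}\,dt .
\]
At $\gamma=s$ the integrand is the derivative of $\sigma^{-1}(1-t^s)^p(1-t)^{-\sigma}$, so $\mathcal C(s)=0$. Differentiating in $\gamma$,
\[
\mathcal C'(s)=(p-1)\int_0^1t^{s-1}(1-t^s)^{p-2}(1-t)^{-\sigma}\log t\,dt .
\]
For $\gamma>s$ close to $s$, truncate the kernel near the diagonal and integrate by parts. The truncated operators are bounded by $Cr^{\gamma(p-1)-\sigma}$, so the truncation can be removed. This yields
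\[
\mathcal I(r_+^\gamma)=-C_{1,s,p}\,\gamma\,\mathcal C(\gamma)\int_0^\infty\zeta(r)r^{p(\gamma-s)-1}dr\longrightarrow-\frac sp\,C_{1,s,p}\,\mathcal C'(s)=c_{s,p}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:min}
For all $s$ and $p$, the hypothesis holds if $u$ is a local minimizer of $\mathcal E$. It also holds if $f(u)$ is a multiple of $|u|^{m-2}u$ and $u$ minimizes $[v]_{s,p}/\|v\|_m$, as first eigenfunctions do. In both cases one differentiates along $u\circ\Phi_h$.
\end{remark}

\section{Comparison with a deformed solution and the endpoint}\label{sec:interior}

We use the comparison of \cite{Or}, but only for $X\in C_c^\infty(\Omega;\R^N)$. Put
\[
u_h=u\circ\Phi_h,\qquad D_h=u_h-u,\qquad S=(J(\delta u_h)-J(\delta u))\,\delta D_h,\qquad S_h=\tfrac12\iint SK .
\]
Recall that $S\ge c(|\delta u|+|\delta u_h|)^{p-2}|\delta D_h|^2$.

\begin{lemma}\label{lem:compare}
If $u\in W_0^{s,p}(\Omega)$ solves $(-\Delta)^s_pu=\mathfrak f\in L^\infty(\Omega)$, then
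\begin{equation}\label{compare}
S_h\le2\int(\mathfrak f\circ\Phi_h-\mathfrak f)D_h+Ch\|D_h\|_1+Ch^2 .
\end{equation}
If $\mathfrak f=f(u)$ with $f\in C^{0,1}_{\rm loc}$, then $S_h\le C(\|D_h\|_2^2+h^2)$ and $|\cP(X)|\le C\liminf_{h\downarrow0}\|D_h\|_2^2/h$.
\end{lemma}

\begin{proof}
The function $u_h$ solves the weak equation with right side $(\det D\Phi_h)\,\mathfrak f\circ\Phi_h$ and a kernel $K_h$ satisfying $|K_h-K|\le ChK$. Test both equations with $D_h$ and subtract. The change of kernel is controlled by
\[
Ch|J(\delta u_h)\,\delta D_h|\le\tfrac12S+Ch^2(|\delta u|+|\delta u_h|)^p,
\]
which gives \eqref{compare}. Convexity, Taylor's formula and the equation tested with $D_h$ give $|\mathcal E[u_h]-\mathcal E[u]|\le S_h+C\|D_h\|_2^2$. The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
By Proposition~\ref{prop:boundary} and Lemma~\ref{lem:compare}, it suffices to show that $\liminf\|D_h\|_2^2/h=0$. Formula \eqref{pohozaev} is the case $X(x)=x$.

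\emph{1. Second differences} (cf.~\cite{BL17}). Let $r=\max\{p,2\}$ and $\omega(h)=\|D_h\|_r$. We have $[D_h]_{s,r}^r\le CS_h$; for $p<2$ this uses $|\delta u|+|\delta u_h|\le C|x-y|^s$. Comparing $v(x)$ and $v(\Phi_h(x))$ with the mean of $v$ on $B_h(x)$ gives $\|v\circ\Phi_h-v\|_r\le Ch^s[v]_{s,r}$. Since $2D_h=D_{2h}-(D_h\circ\Phi_h-D_h)$,
\[
2\omega(h)\le\omega(2h)+Ch^s(\omega(h)+h)^{2/r}.
\]
Let $\alpha=\min\{\frac34,\frac\sigma{p-2}\}$ if $p>2$, and $\alpha=\frac34$ otherwise. For small $h$, Young's inequality gives $\frac{19}{10}\omega(h)\le\omega(2h)+Ch^\alpha$. Hence $\omega(h)\le Ch^\alpha$. This finishes the proof unless $p>2$ and $2\sigma=p-2$.

\emph{2. The endpoint.} In that case $w_h=h^{-1/2}D_h$ is bounded in $L^p$, and $S_h\le Ch$. Also $w_h\rightharpoonup0$, because $\int D_h\phi=O(h)$ for smooth $\phi$. Along a sequence, $w_h^2\rightharpoonup\theta$ in $L^{p/2}(\Omega)$. We claim that $\theta=0$. Let
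\[
a_\rho(x)=\int_{B_\rho(x)^c}|\delta u|^{p-2}K\,dy,\qquad b_\rho(x)=\int_{B_\rho(x)}|\delta u|^{p-2}K\,dy,\qquad a=a_\rho+b_\rho\in[0,\infty].
\]
We have $\iint_{|x-y|>\rho}|\delta u|^{p-2}|\delta w_h|^2K\le C$. Expand the square. The mixed term tends to zero, since a bounded kernel defines a compact operator on $L^2(\Omega)$. Thus $\int a_\rho\theta\le C$ for every $\rho$, and $\theta=0$ a.e.\ on $\{a=\infty\}$.

On the other hand, average $|D_h(x)|^{p-2}\le C|u(x)-u(y)|^{p-2}+C|u(\Phi_h(x))-u(y)|^{p-2}$ over $y\in B_h(x)$. Since $2\sigma=p-2$, we get
\[
|w_h|^{p-2}\le C(b_\rho+b_\rho\circ\Phi_h)\qquad\text{for }Ch<\rho .
\]
As $h\to0$, $\min\{1,b_\rho\}\circ\Phi_h\to\min\{1,b_\rho\}$ in $L^1(\Omega)$. As $\rho\to0$, $b_\rho\downarrow0$ on $\{a<\infty\}$. So $w_h\to0$ in measure on this set, and $\theta=0$ there as well. Therefore $\int w_h^2\to0$ along the sequence.
\end{proof}

\section{A hierarchy of transition layers}\label{sec:layers}

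From now on $2\sigma<p-2$. We treat transition layers as interacting particles, as is done for $p=2$ in dislocation theory (cf.~\cite{GM12,DPV15}). Fix $\vartheta\in(0,1)$ with $2+3\vartheta<(p-2)/\sigma$. For small $\mu>0$ put
\begin{gather*}
\lambda=(2\mu^{p-2})^{1/\sigma},\qquad q=\mu^{p-1}\lambda^{-\sigma}=\mu/2,\qquad \ell=\mu^{1/(2\sigma)},\\
n=\lceil\mu^{\vartheta-1}\rceil,\qquad m=\lceil\mu^{-1-2\vartheta}\rceil,\qquad M=2mn,\qquad\varphi=M\lambda\mu .
\end{gather*}
As $\mu\to0$,
\begin{equation}\label{scales}
n\mu\to0,\qquad M\mu^2\to\infty,\qquad m\varphi\to0 .
\end{equation}
In particular $M\lambda\to0$ and $\lambda=o(\mu^2)$. The symbol $o(\cdot)$ refers to $\mu\to0$. Constants $c,C$ and $O(\cdot)$ do not depend on $\mu$ unless marked with it. All estimates are uniform in the generation and in the configuration.

\medskip\noindent\textbf{Blocks and levels.}
Consider a tree of \emph{blocks}, whose root has generation $0$. Each block has $M$ children, grouped in $n$ \emph{clusters} of $2m$ blocks. The blocks of the $i$-th cluster have \emph{type} $i$. The types along the branch leading to a block $\omega$ of generation $k$ form a word $\bi=(i_1,\dots,i_k)$. A prime denotes the parent of a block or of a word. Set $v_\emptyset=1$, $L_\emptyset=[0,1]$ and
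\[
A_\bi=\mu^k\big(1+4\mu(i_k-1)\big),\qquad v_\bi=v_{\bi'}+A_\bi,\qquad L_\bi=[v_{\bi'},v_\bi].
\]
Let $t_\bi$ be the midpoint of $L_\bi$. We also write $A_\omega,v_\omega,L_\omega,t_\omega$. Note that $A_\omega=(1+o(1))\mu^k$.

\medskip\noindent\textbf{Positions.}
For an interval $I=(y_-,y_+)$ let
\[
H_I(x)=\sigma^{-1}\big(\sgn(x-y_-)|x-y_-|^{-\sigma}+\sgn(y_+-x)|y_+-x|^{-\sigma}\big).
\]
For $x\notin\overline I$ this equals $-\int_I|x-z|^{-1-\sigma}dz$. The root occupies $(-\infty,0)$ and is oriented to the right. A block $\omega$ of generation $k\ge1$ occupies an oriented interval $I_\omega$ with center $x_\omega$ and half-length $r_\omega\lambda^k$. Children are listed in the direction of the orientation, and the first child of $\omega$ is centered at distance $z_\omega\lambda^k$ ahead of $x_\omega$. In each cluster the last $m$ blocks have the orientation of the parent and the first $m$ the opposite one. We encode $r_\omega$ and the position of the first child by
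\[
Y_\omega=\frac2{p\sigma}(2r_\omega)^{-\sigma},\qquad Z_\omega=\lambda^{k\sigma}H_{I_\omega}(\text{center of the first child}).
\]
For the root, $Z$ is defined in the same way and $Y=0$. Let $Y^0,Z^0$ correspond to $r_\omega=1$, $z_\omega=\frac12$.

The positions depend on the following parameters. The constants $\eta,c_0,C_0$ are chosen in Lemma~\ref{lem:signs}.
\begin{itemize}
\item Each block has a number $a_\omega\in[-\eta^2,\eta^2]$.
\item Each block that is not first in its cluster has a number $e_\omega\in[-\eta^3,\eta^3]$. For first blocks and for the root, $e_\omega=0$.
\item Each cluster has a number $b\in[-\eta,\eta]$. We put $b_\omega=b$ for its last $m$ blocks and $b_\omega=-b$ for the others. For the root, $b_\omega=0$.
\item In a family of siblings of generation $k$, the centers of the first blocks of clusters $i$ and $i+1$ are $D_iq\lambda^{k-1}$ apart, with $D_i\in[c_0,C_0]$.
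\item In a cluster of generation $k$, the centers of blocks $l$ and $l+1$ are $d_l\bar d_l\lambda^k$ apart, with $d_l\in[c_0,C_0]$ and $\bar d_l=(\varphi\min\{l,2m-l\})^{-1/(2+\sigma)}$.
\end{itemize}
Symbols attached to nonexistent ancestors are zero. We prescribe
\begin{align*}
Z_\omega&=Z^0+b_{\omega'}-2b_{\omega''}+a_\omega-\tfrac{2(p-3)}{p-1}a_{\omega'}&&(k\ge0),\\
Y_\omega&=Y^0+b_{\omega'}+(p-3)b_{\omega''}+\tfrac{(p-3)^2}{p-1}a_{\omega'}+e_\omega&&(k\ge1).
\end{align*}
Then $r_\omega=1+O(\eta)$ and $z_\omega=\frac12+O(\eta)$. Direct substitution gives
\begin{equation}\label{bezout}
Z_\omega+(p-3)Z_{\omega'}-Y_\omega+2Y_{\omega'}=\rho_k+a_\omega-e_\omega+2e_{\omega'},
\end{equation}
where $\rho_0=Z^0$, $\rho_1=(p-2)Z^0-Y^0$, and $\rho_k=(p-2)Z^0+Y^0$ for $k\ge2$.

By \eqref{scales}, $\min_l\bar d_l\to\infty$. Since $m\lambda=m\varphi\mu/(M\mu^2)$, a cluster has length $O(m\bar d_m\lambda^k)=o(q\lambda^{k-1})$. A whole family has length $o(\lambda^{k-1})$. So siblings are far apart relative to their size, and they lie well inside their parent.

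\medskip\noindent\textbf{Profiles.}
Each endpoint $y$ of a block $\omega$ of generation $k\ge1$ has a \emph{zone} $U=[y-\ell\lambda^k,y+\ell\lambda^k]$. We write $cU$ for its concentric dilations. On $U$ we choose a monotone profile with values in $L_\omega$ and mean $t_\omega$, nondecreasing at the left endpoint and nonincreasing at the right one. A \emph{configuration} is a choice of all parameters and profiles. After rescaling the profiles, configurations form a compact convex subset $\mathcal K$ of a countable product of copies of $\R$ and $L^1(-1,1)$.

A configuration defines a function $\chi$ almost everywhere. It is zero on $(0,\infty)$ and equals the profile on each zone. It equals $v_\omega$ on the \emph{plateau} of $\omega$, that is, on the part of $I_\omega$ outside all zones and all children. For $v\in L_\omega$, let $\xi^-_\omega(v)<\xi^+_\omega(v)$ be the points where the two profiles cross the level $v$, and let $I_\omega(v)$ be the interval between them. For the root, $I_\omega(v)=(-\infty,0)$. The \emph{field} of $\omega$ is
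\[
G_\omega(x,t)=\int_{L_\omega}J'(t-v)H_{I_\omega(v)}(x)\,dv .
\]
If $\chi$ is Lipschitz on $(-\infty,0)$ and has finitely many blocks, integration by parts gives
\begin{equation}\label{layercake}
\int J(\chi(x)-\chi(z))|x-z|^{-1-\sigma}dz=\sum_\omega G_\omega(x,\chi(x)).
\end{equation}
For a zone $U$, let $G^U$ be the sum of all fields, omitting the terms of $H$ whose endpoint lies in $U$. For the zones $U^\pm$ of $\omega$ put
\[
\cG^\pm_\omega=\frac1{A_\omega}\int_{L_\omega}G^{U^\pm}(\xi_\omega^\pm(t),t)\,dt .
\]
For a function $g$ on blocks or words, taken to be zero at the root, define
\[
\sS_\omega[g]=\frac{g_\omega-g_{\omega'}}{t_\omega-t_{\omega'}},\qquad\cR_\omega[g]=g_\omega-g_{\omega'}-\sS_{\omega'}[g](t_\omega-t_{\omega'}),
\]
with $\sS=0$ at the root.

\begin{lemma}\label{lem:field}
Let $\omega$ have generation $k\ge1$, and write $\cR=\cR[\cG^+]$.
\begin{enumerate}
\item[(i)] If $U$ is a zone of $\omega$, $x\in4U$ and $|t-t_\omega|\le3\mu^k$, then
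\[
G^U(x,t)=\cG^+_\omega+\sS_{\omega'}[\cG^+](t-t_\omega)+O(q^k),\qquad\partial_xG^U(x,t)=O(q^k\lambda^{-k}).
\]
\item[(ii)] $q^{1-k}\cR_\omega=\rho_{k-1}+a_{\omega'}-e_{\omega'}+2e_{\omega''}+o(1)$.
\item[(iii)] If $\tilde\omega$ is the first block of the cluster of $\omega$, then $q^{-k}(\cR_\omega-\cR_{\tilde\omega})=e_\omega+o(1)$.
\item[(iv)] If $\tilde\omega,\omega$ are the first blocks of clusters $i,i+1$ of one family, then $q^{-k}(\cR_\omega-\cR_{\tilde\omega})=h_{\omega'}D_i+o(1)$. Here $h_{\omega'}$ lies between two positive constants depending only on $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_0,\dots,\omega_k=\omega$ be the branch of $\omega$. Let $\sG_j$ be the sum of the fields of $\omega_j$, of its siblings, and of the descendants of those siblings. For $|x-x_{\omega_j}|\le2\lambda^j$, the siblings and their descendants contribute $\int J'(t-v)\mathsf h(x,v)\,dv$, over an interval of length at most $2\mu^j$. Since $\min\bar d_l\to\infty$, we have $|\mathsf h|+\lambda^j|\partial_x\mathsf h|=o(\lambda^{-j\sigma})$.

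Let $x$ be within $2\lambda^{j+1}$ of the convex hull of the children of $\omega_j$, and let $|t-v_{\omega_j}|\le5\mu^{j+1}$. As $\ell\to0$, we get
\begin{equation}\label{Gj}
\begin{gathered}
\sG_j=q^j(Z_{\omega_j}+o(1)),\qquad\partial_t\sG_j=2^{-j}((p-1)Z_{\omega_j}+o(1)),\\
\partial_x\sG_j=\pm q^j\lambda^{-j}(h_{\omega_j}+o(1)).
\end{gathered}
\end{equation}
The sign is the orientation of $\omega_j$, and $h_{\omega_j}$ is $\lambda^{j(1+\sigma)}|H'_{I_{\omega_j}}|$ at the first child. Let $\kappa=\min\{1,p-2\}$. Translation of $J''$ is $\kappa$-H\"older in $L^1_{\rm loc}$, so $\partial_t\sG_j$ is $\kappa$-H\"older in $t$ with constant $C2^{-j}\mu^{-j\kappa}$.

Let $Q_i$ be the tangent line to $t\mapsto\sum_{j<i}\sG_j(x_\omega,t)$ at $t_\omega$. For $1\le i\le k$, $|x-x_{\omega_i}|\le2\lambda^i$ and $|t-t_{\omega_i}|\le3\mu^i$,
\begin{equation}\label{affine}
\Big|\sum_{j<i}\sG_j(x,t)-Q_i(t)\Big|\le Cq^i\sum_{j<i}\big[(\lambda/q)^{i-j}+(2\mu^\kappa)^{i-j}\big]=o(q^i).
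\end{equation}
On a zone of $\omega_i$, the descendants of $\omega_i$ contribute $O(\varphi q^i)$. The opposite zone contributes $O(q^i)$, with mean $q^i(Y_{\omega_i}+o(1))$, because $\iint_{[0,A]^2}J'(t-v)=2A^p/p$. The $x$-derivatives of these terms obey the same bounds multiplied by $\lambda^{-i}$. Hence
\[
\cG^\pm_{\omega_i}=Q_i(t_{\omega_i})+q^i(Y_{\omega_i}+o(1)),\qquad 0\le i\le k .
\]
In particular $\sS_{\omega'}[\cG^+]=Q_k'+O(2^{-k})$, and (i) follows.

For $k\ge2$ we have $\cR_\omega[g]=(g_\omega-g_{\omega'})-\varrho(g_{\omega'}-g_{\omega''})$ with $\varrho=(1+o(1))\mu$. This expression annihilates $Q_{k-2}$. Using \eqref{Gj} for $j=k-1,k-2$ and $t_\omega-t_{\omega'}=(\frac12+o(1))\mu^{k-1}$, we find
\[
\cR_\omega=q^{k-1}\big[Z_{\omega'}-Y_{\omega'}+(p-1)Z_{\omega''}-2(Z_{\omega''}-Y_{\omega''})+o(1)\big].
\]
This also holds for $k=1$. Now (ii) is \eqref{bezout}.

In (iii) and (iv), let $\omega$ be $Dq\lambda^{k-1}$ ahead of $\tilde\omega$, so that $D=o(1)$ and $D=D_i$, respectively. By \eqref{Gj} and \eqref{affine},
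\[
\cG^+_\omega-\cG^+_{\tilde\omega}=Q_k'\,(t_\omega-t_{\tilde\omega})+q^k\big(h_{\omega'}D+Y_\omega-Y_{\tilde\omega}+o(1)\big).
\]
Since $|t_\omega-t_{\tilde\omega}|\le2\mu^{k+1}$, we may replace $Q_k'$ by $\sS_{\omega'}[\cG^+]$.
\end{proof}

The equilibrium conditions will take the form
\begin{equation}\label{system}
g^+_\omega=g^-_\omega,\qquad\cR_\omega[g^+]=\rho_{k-1}q^{k-1}+(i_k-1)q^k\qquad(k\ge1).
\end{equation}
For the $j$-th block of a cluster put $\mathcal F_j=\pm(g_j^+-g_j^-)$, the sign being the orientation of the parent. Then \eqref{system} is equivalent to the vanishing of the following \emph{residuals}, one for each parameter:
\[
\begin{array}{ll}
a_{\omega'}:&\cR_\omega-\rho_{k-1}q^{k-1},\ \text{ where $\omega$ is the first child of }\omega';\\
e_\omega:&\cR_\omega-\cR_{\tilde\omega},\ \text{ with $\tilde\omega$ as in (iii)};\\
D_i:&\cR_\omega-\cR_{\tilde\omega}-q^k,\ \text{ with $\tilde\omega,\omega$ as in (iv)};\\
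d_l:&\sum_{j\le l}\mathcal F_j\ \text{ if }l\le m,\qquad-\sum_{j>l}\mathcal F_j\ \text{ if }l>m;\\
b:&\sum_{j\le2m}\mathcal F_j .
\end{array}
\]

\begin{lemma}\label{lem:signs}
One can choose $\eta,c_0,C_0$ so that the following holds for small $\mu$ and $g^\pm=\cG^\pm$. Whatever the rest of the configuration, each residual is at most $-c_\mu q^k$ when its parameter is minimal, and at least $c_\mu q^k$ when it is maximal.
\end{lemma}

\begin{proof}
For $a,e,D$ this follows from Lemma~\ref{lem:field} if $\eta,c_0$ are small and $C_0$ is large. Consider a cluster of generation $k$. By reflection, assume that its parent is oriented to the right. We list the contributions to $q^{-k}\mathcal F_j$.

The interaction of the two zones of block $j$ cancels by symmetry in $t,v$. The fields $\sG_i$ with $i<k$ give $O(\lambda/q)$. The other clusters of the family give $O(m(\lambda/q)^{2+\sigma})$. Both are $o(\varphi)$ by \eqref{scales}. The descendants of a block of generation $k$ have total mass $\sum\int|I_{\tilde\omega}(v)|\,dv=O(\varphi\mu^k\lambda^k)$. Thus the descendants of the siblings give $o(\varphi)$, and the descendants of the children of block $j$ give $O(\varphi^2)$.

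The children of block $j$ give $\mp\varphi(\Pi_j+o(1))$, with the upper sign for $j>m$. Here
\[
\Pi_j=2\bar r_j\big[(r_j-z_j)^{-1-\sigma}-(r_j+z_j)^{-1-\sigma}\big]\asymp1,
\]
and $\bar r_j$ is the mean of $r$ over these children. Finally, another block $i$ of the same cluster gives $-\sgn(i-j)P_{ij}$, where
\[
P_{ij}=\frac{1+\sigma}{Aq^k}\iint_{L^2}J'(t-v)\int_{I_j(t)}\int_{I_i(v)}\frac{dz\,dx}{|x-z|^{2+\sigma}}\,dv\,dt=P_{ji}\asymp\Big(\frac{\lambda^k}{|x_i-x_j|}\Big)^{2+\sigma}.
\]

In $\sum_{j\le2m}\mathcal F_j$ the terms $P_{ij}$ cancel. The numbers $r_j,z_j$ are independent of $j$ up to $O(\eta^2)$. For the children of block $j$, $Y$ equals $b_j$ plus a common value, up to $O(\eta^2)$. Since $r$ is a decreasing function of $Y$, the assertion for $b$ follows if $\eta$ is small.

For $l\le m$,
\[
q^{-k}\sum_{j\le l}\mathcal F_j=\varphi\sum_{j\le l}(\Pi_j+o(1))-\sum_{j\le l<i}P_{ij}.
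\]
The first term is comparable to $l\varphi=\bar d_l^{-2-\sigma}$. If $d_l=c_0$, then $P_{l,l+1}\ge c\,c_0^{-2-\sigma}l\varphi$, which dominates for small $c_0$. Fix $c_0$, and let $d_l=C_0$. In units of $\bar d_l\lambda^k$, blocks $l-i$ and $l+1+j$ are at distance at least
\[
C_0+c_0i+c_0j\big(l/(l+j)\big)^{1/(2+\sigma)}.
\]
Separating $j\le l$ from $j>l$, we bound the last sum by $Cl\varphi$ times
\[
\sum_{i,j\ge0}\big(C_0+\tfrac{c_0}2(i+j)\big)^{-2-\sigma}+\sum_{j\ge1}\min\big\{jC_0^{-2-\sigma},\,2c_0^{-2-\sigma}j^{-1-\sigma}\big\}.
\]
This tends to zero as $C_0\to\infty$. The case $l>m$ is symmetric.
\end{proof}

\noindent\textbf{The nonlinearity.}
The second equation in \eqref{system} determines numbers $g_\bi$ that depend only on the word. Write $\sS_\bi=\sS_\bi[g]$ and
\[
\Lambda_\bi(v)=g_\bi+\sS_{\bi'}(v-t_\bi).
\]
Since $\cR_\bi[g]=O(q^{k-1})$, we have $|\sS_\bi-\sS_{\bi'}|\le C2^{-k}$. If $\bi'=\bj'$, then $\Lambda_\bi-\Lambda_\bj=(i_k-j_k)q^k$.

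The closure $\mathcal V$ of the set of levels $v_\bi$ is null, because $n\mu<1$. Let $E_\bj$ be the closed convex hull of the levels of $\bj$ and of its extensions. If $\bj$ has length $k-1$, then $|E_\bj|=(1+o(1))\mu^k$. This interval consists of $E_{\bj1},\dots,E_{\bj n}$, each preceded by a \emph{gap} of $\mathcal V$. The first gap has length $\mu^k$, and the others have length at least $2\mu^{k+1}$.

Define $\Psi(1)=0$ and $\Psi(v_\bi)=\Psi(v_{\bi'})+A_\bi g_\bi$. The slopes $\sS_\bi$ are bounded, so $\Psi(v)-g_\bj v$ has oscillation $O(\mu^{2k-1})$ on the levels in $E_\bj$. Hence $\Psi$ extends to a Lipschitz function that is affine on each gap, and
\begin{equation}\label{Psi}
\Psi'=g_\bj+O(\mu^{k-2})\quad\text{on the gaps in }E_\bj .
\end{equation}
For $\eps>0$ and $v$ in a gap with midpoint $\bar v$, put $\Upsilon(v)=\bar v+\frac13(v-\bar v)-\eps\Psi'(v)$.

\begin{lemma}\label{lem:theta}
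Let $\mu$ be small and $\eps<\eps_0(\mu)$. There is a nondecreasing $3$-Lipschitz function $\Theta:\R\to[1,2]$ with $\Theta(\Upsilon(v))=v$ on the gaps, and with the following properties for words $\bi$ of length $k$.
\begin{enumerate}
\item[(a)] $\Theta=v_\bi$ within distance $\mu^{k+1}/4$ of $v_\bi-\eps g_\bi$, and $\Theta=1$ on $(-\infty,1+\mu/4]$.
\item[(b)] For $k\ge1$, the function $\cU(v)=\int_{v_{\bi'}}^v\big[\eps^{-1}(\Upsilon(t)-t)+\Lambda_\bi(t)\big]dt$ vanishes at $v_\bi$, and $\cU\ge c\,q^k\mu^{-1}\dist(\cdot,\partial L_\bi)$ on $L_\bi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two gaps, and let $E_\bj$ be the smallest of our intervals containing both, with $\bj$ of length $k-1$. Their middle thirds are at least $\frac23\mu^{k+1}$ apart. By \eqref{Psi}, $\Upsilon$ is therefore increasing. Let $\Theta(-\infty)=1$, and let $\Theta'$ be $3$ on the image of $\Upsilon$ and $0$ elsewhere. Then $\Theta\circ\Upsilon$ is the identity, and (a) follows from \eqref{Psi}.

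We have $\cU=\eps^{-1}\cU_0+\mathcal W_\bi$, where $\mathcal W_\bi(v)=\int_{v_{\bi'}}^v(\Lambda_\bi-\Psi')$. The function $\cU_0$ vanishes on $\mathcal V$ and equals $\frac13(v-v_1)(v_2-v)$ on a gap $(v_1,v_2)$. Thus $\cU(v_\bi)=0$. A point $v\in\mathcal V$ interior to $L_\bi$ lies in some $E_\bj$ with $\bj'=\bi'$ and $j_k<i_k$. Every extension $\mathbf l$ of $\bj$ satisfies $g_{\mathbf l}=\Lambda_\bj(t_{\mathbf l})+O(q^k)$, because the slopes differ by $O(2^{-k})$. Hence $\mathcal W_\bj(v)=O(q^k\mu^{k+1})$, and
\[
\cU(v)=\mathcal W_\bj(v)+(i_k-j_k)q^k(v-v_{\bi'})\ge\tfrac12(i_k-j_k)q^k\mu^k\ge\tfrac18q^k\mu^{-1}(v_\bi-v).
\]
The inequality also holds at $t_\bi$, where $\cU_0\ge c\mu^{2k}$. Since $\cU$ is concave on each gap, it holds on all of $L_\bi$.
\end{proof}

\section{Failure of the Pohozaev identity}\label{sec:counter}

We fix a small $\mu$ and let $\eps\to0$. The symbol $o_\eps(\cdot)$ refers to this limit, uniformly in the generation and the configuration.

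Write radial functions of $\mathbf x\in\R^N$ in the variable $x=R\log|\mathbf x|$, with $R$ large. The unit ball becomes $\{x<0\}$. In polar coordinates, $(-\Delta)^s_p=\kappa_0w^{-1}\cA_R$, where
\[
\kappa_0=C_{1,s,p}R^\sigma,\qquad w=e^{\sigma x/R},\qquad\cA_Ru(x)=\int J(u(x)-u(z))\,\sk_R(z-x)\,dz,
\]
$\sk_R(z)=R^{-1-\sigma}\sk_1(z/R)$, and
\[
\sk_1(z)=\frac{C_{N,s,p}}{C_{1,s,p}}\,e^{(N-\sigma)z/2}\int_{\mathbb S^{N-1}}\big(4\sinh^2(z/2)+|\theta-\theta_0|^2\big)^{-\frac{N+\sigma}2}d\theta\qquad(|\theta_0|=1).
\]
Thus $\sk_R$ is $e^{(N-\sigma)z/(2R)}$ times an even function, and $\sk_R+|z\sk_R'|\le C|z|^{-1-\sigma}$. As $R\to\infty$, $\sk_R\to\sk_\infty=|z|^{-1-\sigma}$ in $C^1_{\rm loc}(\R\setminus\{0\})$.

For each configuration let $u\in W^{s,p}_0(B_1)$ be the unique solution of
\begin{equation}\label{resolvent}
(-\Delta)^s_pu=\kappa_0\eps^{-1}(\chi-u),\qquad\text{that is,}\qquad w(\chi-u)=\eps\cA_Ru\quad\text{for }x<0 .
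\end{equation}
It minimizes a strictly convex functional. It is radial, and $0\le u\le2$ by comparison. By the $C^s$ estimate, $u$ depends continuously on the configuration in the uniform norm. Our goal is a configuration with $\chi=\Theta(u)$.

Fix a compact interval in $(-\infty,0)$ that contains a neighborhood of all possible blocks of the first generation. Apply \eqref{holder} after dilating $B_1$ to $B_R$. For $x$ in this interval we get
\begin{equation}\label{density}
\int|u(x)-u(z)|^p|x-z|^{-1-\sigma}dz\le C(\eps),
\end{equation}
with $C(\eps)\ge1$ independent of $R$. We take $R=C(\eps)\eps^{-2}$.

Define $\beta$ by $\lambda^\beta=\mu$. Then $\lambda^{\beta(p-2)-\sigma}=\frac12$, and for small $\mu$
\begin{equation}\label{beta}
\beta(p-2-\kappa)<\sigma<\beta(p-2),\qquad\beta p-\sigma<1,\qquad\kappa=\min\{1,p-2\}.
\end{equation}
Let $\mathsf m_k(r)=\min\{r^\beta,(\mu/\lambda)^kr\}$. A point $x_0<0$ is \emph{regular}, at generation $k$ and with constant $\Gamma$, if
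\[
\osc_{[x_0-r,x_0+r]}\chi\le\Gamma\mathsf m_k(r)\quad\text{for all }r>0 .
\]
For example, plateau points of a block of generation $k$ at distance at least $c_\mu\lambda^k$ from all zones are regular with $\Gamma=C_\mu$. Estimates at regular points may depend on $\Gamma$ and $\mu$.

It suffices to prove the next three lemmas after deleting all blocks of high generation and mollifying $\chi$ in $(-\infty,0)$ at a tiny scale. Indeed, regular points stay regular with comparable constants, $u$ converges uniformly, and the crossing points converge at almost every level. For such $\chi$, \eqref{compare} gives $\|D_h\|_2\le Ch$. So $u\in H^1_{\rm loc}(-\infty,0)\subset C^{1/2}_{\rm loc}$. Since $2\sigma<p-2$, the integral $\cA_Ru$ converges absolutely and \eqref{resolvent} holds pointwise.

The first lemma uses the monotonicity of the exterior integral in the value $u(x)$, which also plays a central role in \cite{LOS}.

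\begin{lemma}\label{lem:osc}
Let $x_0$ range in a bounded set, and let $O(r)$ be the oscillation of $u$ on $[x_0-r,x_0+r]$. If $r\le1$ and $x_0+2r<0$, then
\begin{equation}\label{osc}
O(r)\le\osc_{[x_0-2r,x_0+2r]}\chi+C\eps r\int_{4r}^\infty O(\rho)^{p-1}\rho^{-2-\sigma}d\rho+\frac{Cr}R .
\end{equation}
If $x_0$ is regular and $\eps$ is small, then $O(r)\le C_{\mu,\Gamma}\mathsf m_k(r)$ for all $r$. The last two terms in \eqref{osc} are then $o_\eps(\mathsf m_k(r))$.
\end{lemma}

\begin{proof}
Let $\phi(x)=O(4r)(|x-x_0|/r-1)_+$. On $[x_0-4r,x_0+4r]$, the functions $u-\phi$ and $u+\phi$ attain their maximum and minimum, respectively, at points $x_+,x_-$ within $2r$ of $x_0$. Moreover $u(x_+)-u(x_-)\ge O(r)$. By the Lipschitz bound on $\phi$, this interval contributes at least $-CO(4r)^{p-1}r^{-\sigma}$ to $\cA_Ru(x_+)-\cA_Ru(x_-)$. Outside it, use $J(u(x_+)-u(z))\ge J(u(x_-)-u(z))$ and the bound on $\sk_R'$. Subtracting \eqref{resolvent} at the two points gives \eqref{osc}.

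By \eqref{beta}, $r\int_r^\infty\mathsf m_k^{p-1}\rho^{-2-\sigma}d\rho\le C_\mu\mathsf m_k(r)$ for $r\le1$. A regular point is at distance at least $c_{\mu,\Gamma}$ from the jump of $\chi$ at $0$. The bound on $O(r)$ is trivial for $r\ge c_{\mu,\Gamma}/2$. For smaller $r$ it follows from \eqref{osc} by induction from $4r$ to $r$.
\end{proof}

\noindent\textbf{Rescaling.}
Fix $k\ge1$ and a regular point $x_*$ within $C_\mu\lambda^k$ of a block of generation $k$. Put
\[
V(x)=\frac{u(x_*+\lambda^kx)-u(x_*)}{\mu^k},\qquad\Xi(x)=\frac{\chi(x_*+\lambda^kx)-\chi(x_*)}{\mu^k},\qquad\sk=\sk_{R\lambda^{-k}} .
\]
Both $|V|$ and $|\Xi|$ are at most $C_\mu\min\{|x|,|x|^\beta\}$. The number $a_*=\int J'(u(x_*)-u(z))\sk_R(z-x_*)\,dz$ is bounded by \eqref{beta}. We have
\begin{equation}\label{renorm}
\cA_Ru(x_*+\lambda^kx)=\cA_Ru(x_*)+a_*\mu^kV(x)+q^k\cB V(x),
\end{equation}
where
\[
\cB V(x)=\int\Big[J(V(x)-V(z))\,\sk(z-x)+\big(J(V(z))-J'(V(z))V(x)\big)\sk(z)\Big]dz .
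\]
For bounded $x$ and large $z$, the integrand is at most $C_\mu(|z|^{\beta(p-1)-2-\sigma}+|z|^{\beta(p-2-\kappa)-1-\sigma})$. So $\cB V$ is bounded at regular points of a bounded interval. Let $\eps_*=\eps/w(x_*)$. Equation \eqref{resolvent} becomes
\begin{equation}\label{local}
\Xi=(1+\eps_*a_*)V+\eps_*2^{-k}\mathcal N,\qquad\mathcal N=\cB V+o_\eps(1),
\end{equation}
on bounded intervals; the error comes from the variation of $w$. In particular $V-\Xi=O_{\mu,\Gamma}(\eps)$ at regular points.

In a bounded interval, the rescaled measure of the nonregular points tends to zero uniformly as $\Gamma\to\infty$. To see this, discard neighborhoods of the blocks of generation $k+l$, of rescaled measure $O_\mu((M\lambda)^l)$, and apply the weak maximal inequality to the derivatives of the remaining profiles. Hence
\begin{equation}\label{measure}
V-\Xi\to0\quad\text{locally in measure as }\eps\to0 .
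\end{equation}

\begin{lemma}\label{lem:monotone}
If $\mu$ and then $\eps$ are small, $u$ is monotone on $2U$ for every zone $U$, in the same direction as the profile.
\end{lemma}

\begin{proof}
Rescale at the generation of $U$, so that $U$ has radius $\ell$. We treat a nondecreasing profile. By Lemma~\ref{lem:osc}, $|V'|\le\epsilon_1$ on $11U\setminus\frac32U$, with $\epsilon_1=o_\eps(1)$. For small $h>0$ let $W=V(\cdot+h)-V$. Let $\phi$ vanish on $2U$, equal $\epsilon_1h$ outside $3U$, and be affine in between. We show that $W+\phi\ge0$ on $10U$.

Otherwise $W+\phi$ has a negative minimum at some $x_0\in3U$, and $W(x_0)<0$. Since $\Xi$ is nondecreasing there, \eqref{resolvent} gives
\begin{equation}\label{lower}
\int\big[J(V(x_0+h)-V(x_0+h+z))-J(V(x_0)-V(x_0+z))\big]\sk(z)\,dz\ge-o_\eps(1)h .
\end{equation}
Let $\sk^1=\min\{\sk,(4\ell)^{-1-\sigma}\}$. The kernel $\sk-\sk^1$ is supported in $|z|\le5\ell$. There the first argument of $J$ exceeds the second by at most $\phi(x_0+z)-\phi(x_0)$. For $|z|<\ell/4$, either this quantity vanishes (if $x_0\in\frac74U$) or $V$ is Lipschitz at $x_0+z$. So $\sk-\sk^1$ contributes at most $o_\eps(1)h$.

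Put $t=V(x_0)$. Since $V(x_0+h)<t$, the kernel $\sk^1$ contributes at most the increment of
\[
x\longmapsto\int J(t-V(z))\,\sk^1(z-x)\,dz
\]
from $x_0$ to $x_0+h$. By \eqref{measure} and integration by parts, the derivative of this function is
\[
-\int J'(t-\Xi(z))\min\{|z-x|^{-1-\sigma},(4\ell)^{-1-\sigma}\}\,d\Xi(z)+o_\eps(1).
\]
The zone $U$ contributes at most $-c\ell^{-1-\sigma}$. By \eqref{osc} on $4U$, $t$ is within distance $2$ of the range of $\Xi$ on $U$. Lemma~\ref{lem:field}(i) then bounds the rest by a constant independent of $\mu$. For small $\mu$ this contradicts \eqref{lower}.
\end{proof}

The quantities to which we shall apply \eqref{system} are
\[
g^\pm_\omega=\frac1{\eps A_\omega}\int_{L_\omega}\big(v-u(\xi^\pm_\omega(v))\big)dv .
\]
They are continuous on $\mathcal K$.

\begin{lemma}\label{lem:force}
There is an affine function $\Lambda_*$, depending on $k$, $x_*$, $\eps$ and the configuration, with the following property. Let $U$ be a zone of generation $k-2$, $k-1$ or $k$ within $C_\mu\lambda^k$ of $x_*$, with level interval $L$ and crossing points $\xi$. Let $x_1,x_2\in2U$ be regular, and let $L'$ be the interval between $\chi(x_1)$ and $\chi(x_2)$. Then
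\begin{multline}\label{force}
\Big|\int_{L'}\Big[\frac{v-u(\xi(v))}\eps-G^U(\xi(v),v)-\Lambda_*(v)\Big]dv\Big|\\
\le C\int_{L'}\int_{L\setminus L'}\frac{|v-t|^{p-2}}{|\xi(v)-\xi(t)|^\sigma}\,dt\,dv+o_\eps(\mu^kq^k).
\end{multline}
For $k\le2$ the coefficients of $\Lambda_*$ are $o_\eps(1)$. At regular points within $C_\mu\lambda^k$ of a block $\omega$ of generation $k$,
\begin{equation}\label{plateau}
u=\chi-\eps g^+_\omega+o_\eps(\mu^k).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{local},
\begin{equation}\label{expansion}
\eps^{-1}(\chi-u)=\Lambda^1(\chi)+c_*q^k\mathcal N,
\end{equation}
where $c_*=1+o_\eps(1)$ is a constant. The function $\Lambda^1$ is affine, with value $\cA_Ru(x_*)/w(x_*)$ at $\chi(x_*)$ and slope $c_*a_*$. In rescaled variables,
\[
\int_{x_1}^{x_2}\mathcal N\,d\Xi=(1+\eps_*a_*)\int_{x_1}^{x_2}\mathcal N\,dV+\frac{\eps_*2^{-k}}2\big[\mathcal N^2\big]_{x_1}^{x_2}.
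\]
The last term is $o_\eps(1)$. By Lemma~\ref{lem:monotone}, replacing $\mathcal N$ by $\cB V$ on the right also costs $o_\eps(1)$.

Let $T(t,v)$ be the second-order Taylor polynomial of $|t-v|^p/p$ at $t=0$, and let
\[
\mathsf e(x)=\int\Big[\tfrac1p|V(x)-V(z)|^p\sk(z-x)-T(V(x),V(z))\,\sk(z)\Big]dz .
\]
Differentiation under the integral is justified by \eqref{beta} and $V\in H^1_{\rm loc}\subset C^{1/2}_{\rm loc}$. It gives
\begin{equation}\label{noether}
\int_{x_1}^{x_2}\cB V\,dV=\mathsf e(x_2)-\mathsf e(x_1)+\frac1p\int_{x_1}^{x_2}\!\!\int_\R|V(x)-V(z)|^p\sk'(z-x)\,dz\,dx .
\end{equation}
On $[x_1,x_2]^2$ only the even part of $\sk'$ contributes, and this part is $O(\lambda^kR^{-1}|z|^{-1-\sigma})$. By \eqref{density}, the square gives $O_\mu\big(C(\eps)R^{-1}(\lambda/(\mu q))^k\big)=o_\eps(1)$. Any other pair $x,z$ is separated by a regular point, so
\[
|V(x)-V(z)|\le C_\mu\min\{|x-z|,|x-z|^\beta\}.
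\]
By \eqref{beta}, \eqref{measure} and dominated convergence, we may therefore replace $V,\sk$ by $\Xi,\sk_\infty$ on the right of \eqref{noether}, with error $o_\eps(1)$. Let $\cB_\infty$ be $\cB$ with kernel $\sk_\infty$. Applying \eqref{noether} to $\Xi$, we get
\[
\int_{x_1}^{x_2}\mathcal N\,d\Xi=\int_{x_1}^{x_2}\cB_\infty\Xi\,d\Xi+o_\eps(1),
\]
and both sides are bounded.

As in \eqref{renorm}, $\cA_\infty\chi=\Lambda^2(\chi)+q^k\cB_\infty\Xi$ with $\Lambda^2$ affine. Set $\Lambda_*=\Lambda^1-\Lambda^2$ and insert \eqref{layercake}. The interaction of $L'$ with itself vanishes by antisymmetry, and that with $L\setminus L'$ gives the double integral in \eqref{force}. For $k\le2$, \eqref{measure} and dominated convergence show that $\Lambda_*\to0$. Finally, \eqref{plateau} follows from \eqref{expansion}, since $g^+_\omega=\Lambda^1(t_\omega)+O_\mu(q^k)$ and $\Lambda^1$ has bounded slope.
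\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{1. A fixed point.} Take the endpoints of $2U$ in Lemma~\ref{lem:force}. For a block of generation $k$, its siblings, and its parent and grandparent other than the root, we get
\begin{equation}\label{transfer}
g^\pm_\omega=\cG^\pm_\omega+\Lambda_*(t_\omega)+o_\eps(q^k),
\end{equation}
with one and the same $\Lambda_*$. This function drops out of the residuals if $k\ge3$, and it is negligible if $k\le2$. So for small $\eps$ the residuals of $g^\pm$ have the signs described in Lemma~\ref{lem:signs}.

Define a map $\mathcal K\to\mathcal K$ as follows. From each parameter subtract its residual, and project the result onto the interval of that parameter, as in the Poincar\'e--Miranda theorem. On a zone with level interval $L=[v_-,v_+]$, replace the profile by
\begin{equation}\label{newprofile}
\min\{v_+,\max\{v_-,\Theta(u-\tau)\}\},
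\end{equation}
where $\tau$ is chosen to give the required mean. The function \eqref{newprofile} is monotone in $\tau$. It is therefore uniquely determined, and it depends continuously on the configuration. It is monotone in $x$ by Lemma~\ref{lem:monotone}.

The Schauder--Tychonoff theorem provides a fixed point. There no parameter is at an end of its interval, so all residuals vanish. Thus \eqref{system} holds, and $g^\pm_\omega=g_\bi$ for every block $\omega$ with word $\bi$.

\emph{2. The constraints are inactive.} Let $U$ be a zone of $\omega$, with center $y$ and generation $k$. We treat a nondecreasing profile; the other case is symmetric. By Lemma~\ref{lem:field}(i) and \eqref{transfer},
\[
G^U(\xi(v),v)+\Lambda_*(v)=\Lambda_\bi(v)+O(q^k)\quad\text{on }L .
\]
The weak maximal inequality gives points $x_1<y<x_2$, at distance between $\frac13\ell\lambda^k$ and $\frac23\ell\lambda^k$ from $y$, such that
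\[
|\chi(x)-\chi(x_j)|\le C\mu^k|x-x_j|/(\ell\lambda^k)\quad\text{on }2U .
\]
These points are regular. Write $\chi_j=\chi(x_j)$. If $\chi_j$ separates $v$ from $t$, the integrand on the right of \eqref{force} is at most $C\mu^{k(p-2)}(\ell\lambda^k)^{-\sigma}$.

By \eqref{newprofile}, $u(\xi(v))\ge\Upsilon(v)+\tau$ for a.e.\ $v<\chi_2$, and $u(\xi(v))\le\Upsilon(v)+\tau$ for a.e.\ $v>\chi_1$. Apply \eqref{force} to $[v_-,\chi_j]$ and to $[\chi_j,v_+]$. With $E=Cq^k\ell^{-\sigma}=Cq^k\mu^{-1/2}$, we obtain for $j=1,2$
\begin{align*}
\cU(\chi_j)&\le(E-\tau/\eps)(\chi_j-v_-)+o_\eps(\mu^kq^k),\\
\cU(\chi_j)&\le(E+\tau/\eps)(v_+-\chi_j)+o_\eps(\mu^kq^k).
\end{align*}
The condition on the mean gives $\chi_2-v_-\ge A_\omega/4$ and $v_+-\chi_1\ge A_\omega/4$. Since $\cU\ge0$, it follows that $|\tau|\le2\eps E$. For small $\mu$, $E$ is much smaller than $q^k\mu^{-1}$. So Lemma~\ref{lem:theta}(b) and the same inequalities yield
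\[
\chi_1=v_-+o_\eps(\mu^k),\qquad\chi_2=v_++o_\eps(\mu^k).
\]
Now \eqref{plateau}, \eqref{newprofile} and Lemma~\ref{lem:theta}(a) give $\chi_1=v_-$ and $\chi_2=v_+$. Hence $u(\xi(v))=\Upsilon(v)+\tau$ a.e.\ on $L$. Integrating, and using $g^\pm_\omega=g_\bi$ and $\cU(v_+)=0$, we find $\tau=0$.

By \eqref{plateau} and Lemma~\ref{lem:theta}(a), $\Theta(u)=\chi$ at the plateau points outside the doubled zones, for every block other than the root. The same holds on the plateau of the root near the first generation. In particular it holds at both ends of $2U$. Since $u$ is monotone on $2U$ and $\Theta(u(x_j))=\chi_j$, it holds on all of $2U$.

Let $\mathsf H$ be the convex hull of the first generation and its zones. Take a smooth $\bar u\ge\chi$ that equals $1$ outside a small neighborhood of $\mathsf H$. Then $\bar u+C_\mu\eps$ is a supersolution of \eqref{resolvent}. So $u\le1+C_\mu\eps$ and $\Theta(u)=1$ on the rest of the plateau of the root. We have shown that $\chi=\Theta(u)$ a.e.\ in $B_1$. Thus $u$ solves \eqref{P} with the Lipschitz nonlinearity
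\[
f(t)=\kappa_0\eps^{-1}(\Theta(t)-t).
\]

\emph{3. The defect.} Take $\zeta\in C_c^\infty(-\infty,0)$ equal to $1$ near $\mathsf H$ and supported where \eqref{density} holds. Let $X=\zeta\,\mathbf x$. Outside $\mathsf H$ we have $f(u)=\kappa_0\eps^{-1}(1-u)$. For fields compactly supported in that part of $B_1$, \eqref{compare} gives $\|D_h\|_2\le Ch$, so $\cP$ vanishes on them. By Proposition~\ref{prop:boundary}, \eqref{general} holds for $\mathbf x-X$. The left side of \eqref{pohozaev} minus the right side therefore equals $\cP(X)$.

With the symmetric kernel $\mathsf n(x,z)=e^{(N-\sigma)x/R}\sk_R(z-x)$,
\[
\frac{\cP(X)}{\kappa_0|\mathbb S^{N-1}|}=\int\frac{F(u)-F(1)}{\kappa_0}(\zeta e^{Nx/R})'dx-\frac1{2p}\iint|u(x)-u(z)|^p\big[\partial_x(\zeta(x)\mathsf n)+\partial_z(\zeta(z)\mathsf n)\big].
\]
On the support of $\zeta'$ we have $u=1+O_\mu(\eps)$, and hence $|F(u)-F(1)|\le C_\mu\kappa_0\eps$. So the first integral is $O_\mu(\eps+(\eps R)^{-1})$. The bracket equals
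\[
(\zeta'(x)+\zeta'(z))\mathsf n+(\zeta(x)-\zeta(z))\partial_x\mathsf n+\tfrac{N-\sigma}R\zeta(z)\mathsf n .
\]
The last term is negligible by \eqref{density}. In the other two we may replace $u,\mathsf n$ by $\chi,\sk_\infty$, with error $o_\eps(1)$. This follows from \eqref{measure} and the uniform Lipschitz bound for $u$ near the support of $\zeta'$.

Write $\chi=\mathbf 1_{(-\infty,0)}+\tilde\chi$ and $B=(1+\tilde\chi)^p-\tilde\chi^p-1\ge0$. Then
\[
|\delta\chi|^p=|\delta\mathbf 1_{(-\infty,0)}|^p+|\delta\tilde\chi|^p+B(x)\mathbf 1_{z>0}+B(z)\mathbf 1_{x>0}.
\]
The flow of $\zeta$ fixes the indicator and translates $\tilde\chi$, so the first two terms contribute zero. For $\tilde\chi$ one sees this after mollification. Consequently
\[
\frac{\cP(X)}{\kappa_0|\mathbb S^{N-1}|}=-\frac1p\int_{-\infty}^0\frac{B(x)}{|x|^{1+\sigma}}\,dx+o_\eps(1)\le-c_\mu+o_\eps(1),
\]
which is negative for small $\eps$.
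\end{proof}

\end{document}
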